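# A PTAS for Contact Map Overlap in Two Dimensions and for Nested Arc-Annotated Sequences

Claude

*Autonomous unpublished manuscript*

## Abstract

The Contact Map Overlap (CMO) problem is a standard formalization of protein structure comparison. Given two folded chains, it asks for an order-preserving alignment that maps as many contacts as possible to contacts. For self-avoiding walks in the square lattice the problem is NP-hard, and the best approximation ratio known to us is 3 [Goldman, Istrail and Papadimitriou, FOCS 1999]. We give a polynomial-time approximation scheme (PTAS), which needs only one of the two chains to be planar. The same algorithm is a PTAS for Longest Arc-Preserving Common Subsequence with nested arcs, where the best known ratio was 2. Hence neither problem is APX-hard unless P = NP.

We start from the method of Adamaszek and Wiese for independent sets of polygons: divide an optimal solution recursively by cheap cuts of low complexity, and let a dynamic program guess the cuts. Their analysis loses part of the whole solution on each of logarithmically many levels, which leads to quasi-polynomial time. We prove that for non-crossing arcs drawn on the two sides of a line, cuts of constant complexity suffice.

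## 1 Introduction

Sequence alignment is a textbook application of dynamic programming. It becomes much harder when the sequences are folded, so that distant positions interact. In Contact Map Overlap, each of two chains comes with a set of contacts, and we seek an alignment preserving as many of them as possible. In Longest Arc-Preserving Common Subsequence (LAPCS), which is used to compare RNA molecules, each of two strings comes with base pairs. We seek a longest common subsequence that induces the same base pairs in both.

In general, neither problem has a PTAS unless P = NP [11, 12]. The natural special cases are those in which the folding is planar. Goldman, Istrail and Papadimitriou [11] proved that CMO is NP-hard for self-avoiding walks in $\mathbb Z^2$, and gave a 3-approximation for that case. For LAPCS with non-crossing ("nested") base pairs, Jiang, Lin, Ma and Zhang [12] gave a 2-approximation, and Lin, Chen, Jiang and Wen [13] proved NP-hardness. To our knowledge neither ratio has been improved, and the existence of a PTAS has been open for about twenty-five years. We show that both cases have one.

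### 1.1 Our Contribution

For every fixed $\varepsilon>0$ we compute in polynomial time a solution of value at least $(1-\varepsilon)\,\mathrm{OPT}$ for:

- CMO, with arbitrary non-negative scores, whenever one of the two chains is planar together with its contacts;
- LAPCS with two nested arc sets, over any alphabet.

Both problems are NP-hard already with polynomially bounded integer objectives, so a fully polynomial scheme would imply P = NP. The exponent of our running time is exponential in $1/\varepsilon$. We make no claim about walks in three dimensions.

The approach comes from Adamaszek and Wiese [1]. Their dynamic program has an entry for every polygon with at most $k$ edges. To analyze it, they cut an optimal solution along curves that follow heavy objects and cross little weight. We replace polygons by unions of at most $k$ intervals of the unknown alignment. Along that alignment, the interactions in an optimal solution can be drawn as non-crossing arcs above and below a line, and these arcs are the objects to be cut.

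In [1], every level of the recursion loses a share of the entire solution, so $k$ must grow with $n$. Our main technical result, Theorem 12, is that for arcs on two sides of a line $k$ can depend on $\varepsilon$ alone. Baker's technique [6] does not give this. It would also delete edges of the chain, and those edges carry the order constraint.

We group the arcs into bundles of nested arcs and process the bundles from heavy to light. A cut may cross light bundles, but it must pass between the arcs of a heavy bundle. It then returns to the line elsewhere, where it may meet another heavy bundle, and so on. We bound the number of such returns without charging heavy bundles repeatedly. To this end we break long sequences of returns only at the bundles currently being added, and we discard a few weight classes at random.

### 1.2 Related Work

Agarwal, Mustafa and Wang [4] gave faster constant-factor algorithms for CMO in two dimensions. Xu, Jiao and Berger [16] gave an approximation scheme for a variant in which matched residues must lie close together after the structures are superimposed. LAPCS was introduced by Evans [10]. Lin et al. [13] obtained approximation schemes when matched positions must have nearly equal indices, and Alber et al. [5] gave parameterized algorithms. In our setting the alignment is unrestricted.

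The cheap-cut method was introduced for rectangles [2] and extended to polygons [1, 3]. The line of work now reaches all graph classes with strongly edge-sublinear separators [8]. The schemes for these general settings run in quasi-polynomial time.

We borrow several standard devices. Tables indexed by tuples of intervals are familiar from parsing multiple context-free grammars [15]. Our bundles form a long-path decomposition [7], and their weight classes are separated by shifting. The merging step resembles random mating in tree contraction [14]. Our strips resemble the streets used to trace curves on surfaces [9], and our marks imitate the Rokhlin lemma of ergodic theory. Apart from the computation of planar embeddings, the proofs use no outside results.

### 1.3 Problem Definition and Notation

**CMO.** A *contact map* is a graph on $\{1,\dots,n\}$, whose edges are called contacts. It is *planar* if it remains planar when the *backbone* path $1,2,\dots,n$ is added. The contact map of a self-avoiding walk in $\mathbb Z^2$ joins non-consecutive positions at distance one, so it is planar.

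The input consists of contact maps $G_1,G_2$ on $n_1,n_2$ positions, and a score $\sigma(e,e')\ge0$ for each pair of contacts $e\in G_1$, $e'\in G_2$. Classically all scores are 1. An *alignment* is a strictly increasing map $f$ from some positions of $G_1$ to positions of $G_2$. Its value is the sum of $\sigma(e,f(e))$ over the contacts $e$ that it maps to contacts.

**LAPCS.** The input consists of strings $S_1,S_2$ with sets $A_1,A_2$ of pairs of positions. Each $A_h$ is *nested*: its pairs are disjoint and no two interleave. We seek a largest order-preserving matching of equal letters such that any two matches $(i,j),(i',j')$ satisfy $ii'\in A_1\iff jj'\in A_2$.

**Bonded Path.** We reduce both problems to the following one. We are given a directed acyclic graph $D$ with a source and a sink, and a family of *bonds*. A bond is a set of at most three edges and has a non-negative profit. A solution is a source-to-sink path together with pairwise disjoint bonds contained in it. The goal is to maximize their total profit.

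**Two-page systems.** A *two-page system* consists of points $1,\dots,N$ and weighted *arcs* between them, each assigned to one of two pages. Two arcs on the same page neither share an endpoint nor interleave. We write $W$ for the total weight.

## 2 Dynamic Program

The dynamic program for Bonded Path has an integer parameter $k$. Number the vertices of $D$ in topological order, and write $u\preceq v$ if $v$ is reachable from $u$.

A *cell* is a sequence of at most $k$ pairs $(u_1,v_1),\dots,(u_r,v_r)$ with $u_i\ne v_i$ and
$$u_1\preceq v_1\preceq u_2\preceq\dots\preceq v_r.$$
A solution of the cell consists of a path from $u_i$ to $v_i$ for each $i$, together with disjoint bonds contained in the union of these paths.

To *split* a cell, we subdivide each pair into consecutive pairs at intermediate vertices, and distribute the resulting pairs among at least 2 and at most $k$ cells. Solutions of these cells combine into a solution of the original cell. Indeed, their paths concatenate, and they share no edge because they occupy different ranges of the topological order.

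We process the cells by increasing $\sum_i(v_i-u_i)$, so the parts of a split precede the cell itself. For each cell we store the most profitable of the following:

- one solution without bonds;
- all solutions whose paths have at most $k$ edges in total;
- for every split, the union of the solutions stored for its parts.

We output the solution stored for the cell whose only pair is the source and the sink. There are $|V(D)|^{O(k)}$ cells, and a split is a list of at most $k$ of them. This gives the following bound.

**Proposition 1.** On an instance of size $m$, the dynamic program runs in time $m^{O(k^2)}$.

### 2.1 Approximation Ratio

The next definition takes the place of the recursive balanced cheap cuts of [1].

**Definition 2.** A *$k$-decomposition* of $\{1,\dots,N\}$ is a rooted tree of subsets such that:

- the root is the whole set, and each inner node is partitioned by its at most $k$ children;
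- each node is a union of at most $k$ intervals;
- each leaf has at most $k$ points.

For a two-page system, the decomposition is *$\varepsilon$-cheap* if the arcs with endpoints in different leaves weigh at most $\varepsilon W$.

Call a solution of Bonded Path *two-page* if the edges of its path, in order and possibly followed by extra points, are the points of a two-page system with the following property. Every bond of the solution has at most two arcs of its own, and these arcs connect all edges of the bond.

**Lemma 3.** Suppose that every two-page system has an $\varepsilon$-cheap $k$-decomposition. If some optimal solution is two-page, then the dynamic program returns profit at least $(1-2\varepsilon)\,\mathrm{OPT}$.

*Proof.* Give each arc the profit of its bond as its weight, so that $W\le2\,\mathrm{OPT}$. Take an $\varepsilon$-cheap $k$-decomposition. A bond none of whose arcs joins different leaves lies within one leaf. Such bonds therefore have total profit at least $(1-2\varepsilon)\,\mathrm{OPT}$.

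Delete the extra points and all empty nodes, and suppress nodes with one child. The maximal intervals of a node are subpaths of the optimal path, and their endpoints form a cell. The children of a node define a split of that cell. At a leaf, the program tries the restriction of the optimal solution. By induction, the profit stored for a node is at least that of the bonds contained in leaves below it. ∎

## 3 Finding a Cheap Decomposition

We first show that our two problems have two-page optimal solutions. We then develop a way of partitioning the line of a two-page system, and finally bound the weight that it separates.

### 3.1 Reduction to Two Pages

**Lemma 4.** An instance of CMO with planar $G_1$, or of LAPCS, can be transformed in polynomial time into an instance of Bonded Path with the same optimum and with a two-page optimal solution. A solution of the new instance converts in polynomial time into an original solution of at least the same value.

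*Proof.* We treat CMO here and LAPCS in Appendix A.

Embed $G_1$ and its backbone in the sphere, and cut the sphere along the backbone. The result is a disc in which the contacts are non-crossing chords. Its boundary runs along the upper side of the backbone from left to right, and back along the lower side. Each end of a contact is thus *upper* or *lower*. Ends at positions $1$ and $n_1$ count as upper. At each position, list the upper ends from left to right and then the lower ends from left to right.

The graph $D$ has vertices $(i,j)$ for $0\le i\le n_1$ and $0\le j\le n_2$, with source $(0,0)$ and sink $(n_1,n_2)$. It has *skip edges* that increase one coordinate by one. For each $i,j\ge1$ such that $i$ has a contact, it also has a *match path* from $(i-1,j-1)$ to $(i,j)$ through new vertices. This path has one edge for each contact end at $i$, in the listed order.

For contacts $e=ii'$ of $G_1$ and $e'=jj'$ of $G_2$, with $i<i'$ and $j<j'$, create a bond of profit $\sigma(e,e')$. It consists of the edges representing $e$ on the match paths of $(i,j)$ and $(i',j')$. The match paths used by a source-to-sink path form an alignment. The bonds contained in the path are pairwise disjoint and correspond to the contacts preserved by this alignment. Every alignment arises in this way, apart from matches of positions without contacts.

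It remains to draw the bonds of a solution. Those with two upper ends go on the first page, and those with two lower ends on the second. Number the other bonds $1,\dots,h$ by their upper ends from right to left. Since the chords do not cross, their lower ends come in the same order. For the same reason, no arc drawn so far covers an end of these bonds on its own side.

Append extra points $d_1<\dots<d_h$. Join $d_i$ to the upper end of bond $i$ on the first page, and to its lower end on the second. No two arcs on a page interleave. ∎

### 3.2 Partitioning the Line

Fix a two-page system and regard its points as integers on the real line. We ignore arcs of weight zero. Let $t\ge2$ be an integer, and put
$$R=2t\lceil\ln 2t\rceil,\qquad \lambda=2^{4t},\qquad \Lambda=(t+1)(\lambda+1),\qquad \rho=(\Lambda+1)^R,$$
$$C=18^{4t+1}\rho^3,\qquad \Gamma=22tC,\qquad M=\Gamma^{t+1}.$$

We will divide the line into *pieces*, each consisting of at most $\rho$ intervals, and refine them in rounds, one for each weight class. We cut only at irrational numbers, so no endpoint of an arc is ever hit.

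#### 3.2.1 Bundles and Generations

On each page, nesting arranges the arcs in a forest. Repeatedly remove a root-to-leaf path of maximum weight from what remains of this forest, and call the removed paths *bundles*. The bundles of a page are removed in order of non-increasing weight. An arc *covers* the numbers between its endpoints.

**Lemma 5.** For all $x$ and $\theta>0$, the arcs that cover $x$ and belong to bundles of weight at most $\theta$ have total weight at most $2\theta$.

*Proof.* On one page, consider the moment when all heavier bundles have been removed. The remaining arcs covering $x$ lie on one root-to-leaf path, and every such path weighs at most $\theta$. ∎

For an offset $a\in\{0,\dots,t-1\}$ let $\theta_j=W\Gamma^{a-jt}$. A bundle with weight in $(\theta_j,\theta_{j-1}]$, where $j\ge1$, belongs to *generation* $j$, and so do its arcs. The bundle is *marginal* if its weight exceeds $\theta_{j-1}/\Gamma$. Each bundle is marginal for exactly one offset. Fix an offset for which the marginal bundles weigh at most $W/t$.

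Now *block* each generation independently with probability $1/t$. This randomness is used only in the analysis.

Next we interpolate between the arcs of each bundle. Let $\delta=\sqrt2/10$, and let the bundle $Q$ have arcs $l_ir_i$ with $l_1<\dots<l_q<r_q<\dots<r_1$. Its *span* is $(l_1-\delta,r_1+\delta)$, and its two *sides* are
$$(l_1-\delta,\;l_q+\delta)\quad\text{and}\quad(r_q-\delta,\;r_1+\delta).$$
The four endpoints of the sides are its *corners*.

Let $\varphi_Q$ be the continuous decreasing bijection from the left side to the right side that sends $l_i$ to $r_i$, is affine between consecutive $l_i$, and has slope $-1$ elsewhere. Extend it to the right side by its inverse. Its affine pieces have rational coefficients, so it preserves both rationality and irrationality.

The pairs $\{x,\varphi_Q(x)\}$ are the *links* of $Q$. They include its arcs, and they inherit its page and generation. A link of $Q$ is *alive at level $j$* if $Q$ has generation at most $j$ and neither end of the link lies in a smaller span, on the same page and inside the span of $Q$, of generation at most $j$.

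**Proposition 6.**

(a) Two spans on a page are nested or disjoint. If they are nested, the generation of the inner one is at least that of the outer one.

(b) An arc of generation $i$ is alive at every level $j\ge i$.

(c) At each level, a number meets at most one alive link on each page.

(d) A link alive at level $j-1$ is alive at level $j$ if and only if neither end lies in a span of generation $j$ on its page.

*Proof.* Let $e,e'$ be the outermost arcs of different bundles $Q,Q'$ on a page. If neither is nested in the other, the spans are disjoint. If $e'$ is nested in $e$, then $Q$ was removed before $Q'$ and is at least as heavy. Moreover, no arc of $Q$ is nested in $e'$, as otherwise $e'$ would lie on the path $Q$. Hence the span of $Q'$ contains no endpoint of an arc of $Q$. This proves (a) and (b). Parts (c) and (d) follow from (a). ∎

#### 3.2.2 Pieces

A *ribbon* is a set of links $\{\{x,\varphi_Q(x)\}:x\in J\}$, where $J$ is an open subinterval of a side of $Q$ with irrational endpoints.

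A *strip* consists of disjoint open intervals $I_1,\dots,I_r$ with irrational endpoints, called *rows*, and $r-1$ ribbons. The $i$-th ribbon maps $I_i$ onto $I_{i+1}$, and consecutive ribbons lie on different pages. The ribbons identify every row with $I_1$, which gives each number in a row a *coordinate* in $I_1$.

A *slot* is a row together with a page. Exactly two slots are unused by the ribbons, and we call them the *ends* of the strip. A *seam* is an additional non-empty ribbon whose links join the two ends. A *piece* is a strip with at most one seam. It is *at level $j$* if all its links are alive at level $j$. It *holds* the arcs that are among its links.

If there is a seam, both ends lie on the same page, so $r$ is even. A seam link joins a number in $I_r$ with coordinate $u$ to a number $g(u)$ in $I_1$. The map $g$ is a composition of $r$ decreasing maps, so it is increasing. It is piecewise affine with rational coefficients. Extend it to a bijection of $\mathbb R$ by continuing its first and last affine pieces. The seam link *straddles* the numbers strictly between $u$ and $g(u)$.

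Following links may lead around a seam arbitrarily often. We therefore pay in advance for places where a seam can be cut.

**Lemma 7.** For every seam there are irrational numbers, called *marks*, and open intervals whose endpoints are marks, called *gaps*, such that:

(a) the arcs straddling a mark have at most a $1/t$ fraction of the weight of the arcs in the seam;

(b) every irrational non-mark, and every open interval without marks, lies in a gap;

(c) no gap contains a sequence $u,g(u),\dots,g^t(u)$.

*Proof.* Mark all irrational fixed points of $g$. The set $\{u:g(u)\ne u\}$ has finitely many components. Each component $K$ is an open interval that $g$ maps onto itself. Choose an irrational $u_K\in K$. Its two-sided orbit is strictly monotone and tends to the two ends of $K$. For some $b\in\{0,\dots,t-1\}$, mark the numbers $g^{b+it}(u_K)$ for all $i\in\mathbb Z$. The gaps are the intervals between consecutive such marks. Monotonicity gives (c).

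An arc has a rational coordinate $u$. If $g(u)=u$, it straddles nothing. If $u\in K$, it straddles exactly one point of the orbit of $u_K$, so it straddles a mark for exactly one value of $b$. Choosing the best $b$ in each component gives (a).

Every fixed point is a limit of marks. Hence an open interval without marks lies in one component, and so in a gap. An irrational non-mark is not fixed, so it also lies in a gap. ∎

Marks are chosen once, when a seam is created. To *cut a piece at $z$*, for an irrational $z\in I_1$, we divide every row at coordinate $z$. If the piece has a seam, we require $z$ to be a mark. Each of the two resulting pieces inherits the marks and those seam links that lie within it. The only arcs that cease to be held are seam arcs straddling $z$.

The *word* of a piece lists the generations of its $r-1$ ribbons in order. A piece is *tame* if:

- **(T1)** every contiguous subword contains its largest letter at most $\Lambda$ times;
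- **(T2)** its links belong to at most $R$ generations, none of them blocked;
- **(T3)** if it has a seam of generation $i$, then its word has no letter larger than $i$ and at most $\lambda$ letters equal to $i$.

Cutting preserves tameness.

**Lemma 8.** A tame piece has at most $\rho$ rows. If a path of its links uses at most $t$ seam links, then the generations along it satisfy (T1), and the path has at most $\rho$ vertices.

*Proof.* A word satisfying (T1) with at most $d$ distinct letters has length at most $(\Lambda+1)^d-1$. This follows by induction, since deleting the largest letter leaves at most $\Lambda+1$ subwords with fewer distinct letters. Now (T2) bounds the number of rows.

Suppose the piece has word $w$ and a seam of generation $i$. Up to reversal, the word of the path is a subword of $w\,i\,w\,i\cdots i\,w$, with $t+1$ copies of $w$. By (T3), a subword containing $i$ has largest letter $i$, occurring at most $(t+1)\lambda+t\le\Lambda$ times. A subword without $i$ lies in one copy of $w$. So (T1) holds, and the length bound applies again. Without a seam, the word of the path is a subword of $w$. ∎

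#### 3.2.3 Subdividing a Piece

To *subdivide* a piece means to remove finitely many irrational *cut points* from its rows, and to arrange the remaining intervals as the rows of new pieces.

**Lemma 9.** Let $\mathcal L$ be a set of links of a tame piece that is a union of $n$ ribbons. Suppose every connected component of $\mathcal L$ is a path with at most $t$ seam links. Let $Y$ be a finite set of irrational numbers in the rows. Using at most $\rho(4n+|Y|)$ cut points, including all of $Y$, we can subdivide the piece into tame strips without seams. Their links belong to $\mathcal L$, and they hold every arc in $\mathcal L$.

*Proof.* Take as seeds the numbers in $Y$ and the four endpoints of each ribbon. Remove the seeds and everything connected to them by $\mathcal L$. By Lemma 8, each seed accounts for at most $\rho$ cut points, all irrational.

Each remaining interval either lies inside one of the two intervals joined by a given ribbon or is disjoint from both. In the first case, the ribbon maps it onto another remaining interval, because the removed set is closed under $\mathcal L$. Each interval is joined to at most one other on each page. The intervals cannot form a cycle, since the components of $\mathcal L$ are finite paths. They therefore form strips. These are tame by Lemma 8 and (T2). No arc has a removed endpoint. ∎

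**Lemma 10.** Let $X$ be a finite set of numbers in the rows of a tame piece. By repeated subdivisions, each into at most $7\rho^2$ tame pieces, we can reach pieces that contain at most $3M$ numbers of $X$ each. All their links are links of the original piece, and at most $12\rho^2|X|/M$ cut points are used. Every arc that was held remains held, unless it is a seam arc straddling a mark.

*Proof.* Consider a current piece with more than $3M$ numbers of $X$, and sort them by coordinate. Let $u_1$ be the $M$-th smallest coordinate and $u_2$ the $M$-th largest. At most $\rho\le M$ numbers share a coordinate, so $u_1<u_2$.

- **Operation A.** If there is no seam, or if $(u_1,u_2)$ contains a mark, cut at an admissible $z\in(u_1,u_2)$. Both parts receive at least $M$ numbers.
- **Operation B.** Otherwise $(u_1,u_2)$ lies in a gap. Cut at those endpoints of the gap that lie in $I_1$. The outer parts receive fewer than $M$ numbers each. By Lemma 7(c), we may apply Lemma 9 to all links of the middle part. This replaces it by strips without seams.

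Each operation uses at most $2\rho+4\rho^2\le6\rho^2$ cut points, and so produces at most $7\rho^2$ pieces.

Operation B is applied to pairwise disjoint subsets of $X$, so it occurs at most $|X|/(3M)$ times. For Operation A, sum $\max(0,\lfloor x/M\rfloor-1)$ over the current pieces, where $x$ counts the numbers of $X$ in a piece. Operation A decreases this sum and Operation B does not increase it. Hence Operation A occurs at most $|X|/M$ times. ∎

#### 3.2.4 Adding a Generation

Let $e$ be an arc of generation $j$. By Proposition 6(c), there is a unique way to walk from $e$ in each of the two directions along links alive at level $j$. Call $e$ *crowded* if one of these walks meets at least $R/2$ generations smaller than $j$, and the first $R/2$ such generations that it meets are all unblocked. The walks do not depend on which generations are blocked. Therefore
$$\Pr[e\text{ is crowded}]\le2(1-1/t)^{R/2}\le1/t. \tag{1}$$

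**Lemma 11.** Let $\Pi$ be a tame piece at level $j-1$ whose rows contain $s$ corners of generation $j$. Call an arc *new* if it has generation $j$ and both endpoints in these rows, and let $F$ be the weight of the new arcs.

Then $\Pi$ can be subdivided into tame pieces at level $j$ with at most $C(s+1)$ rows in total. They hold all arcs held by $\Pi$ and all new arcs, with these possible exceptions:

1. seam arcs of $\Pi$ that straddle a mark;
2. new arcs of total weight at most $F/t$;
3. all new arcs, if generation $j$ is blocked;
4. crowded new arcs.

*Proof.* In this proof, "corner" means a corner of generation $j$.

**Step 1: remove the links that are no longer alive.** If $\Pi$ has a seam, consider the coordinate $y$ of each corner. If $y$ is a mark, cut at $y$. Otherwise cut at the endpoints of its gap that lie in $I_1$. Call the resulting pieces *zones*. There are at most $2s+1$ zones, and each lies in a gap or contains no corner. If $\Pi$ has no seam, it forms a single zone.

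Call a zone *quiet* if it has a seam, contains no corner, and has all its links alive at level $j$. Each slot of a quiet zone contains an end of such a link. By Proposition 6(d) and the absence of corners, the slot is disjoint from all spans of generation $j$ on its page. Thus no link of generation $j$ meets a quiet zone. We output the quiet zones unchanged.

For any other zone, let $\mathcal L$ consist of its links that are alive at level $j$ and do not end at a corner. Every component of $\mathcal L$ is a path with at most $t$ seam links:

- If the zone has no seam, this is immediate.
- If it lies in a gap, this follows from Lemma 7(c).
- Otherwise it has no corner, and some link is no longer alive. An entire slot then lies in a span of generation $j$, so $\mathcal L$ does not use that slot. A cycle, or a path with two seam links, would use every slot.

If the zone contains $s'$ corners, then $\mathcal L$ is a union of at most $\rho(s'+1)$ ribbons. Apply Lemma 9 with $Y$ equal to these corners. This yields at most $6\rho^2(s'+1)$ rows.

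Summing over all zones, we have at most $18\rho^2(s+1)$ rows. Outside the quiet zones they form tame strips at level $j$, without seams or corners. By Proposition 6(b), the only arcs that have ceased to be held are those in exception 1.

**Step 2: join strips through the new generation.** We work with the strips outside the quiet zones. By Proposition 6(c), an alive link of generation $j$ between their rows either belongs to a strip already or joins two ends. The set of these links between two given ends, if non-empty, is called a *tab*.

Rows contain no corners. Hence an end meeting a tab lies within one side of one bundle $Q$, and it avoids every span of generation $j$ nested inside that of $Q$. It follows that each tab is a ribbon and joins two different ends. For a fixed $Q$, the tabs correspond to intersections between two families of disjoint intervals. So $n$ strips have at most $2n$ tabs.

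Call a tab *open* if it joins two different strips. While the new arcs in open tabs weigh more than $F/t$, do the following. Select one end of every strip, and *glue* each open tab whose two ends are both selected. That is, cut its two strips at the endpoints of the tab, and join the two matching substrips through it.

Under a uniformly random selection, each open tab is glued with probability $1/4$. We use a selection that glues at least a quarter of the weight in open tabs. Glued arcs remain held, so there are at most $4t$ iterations.

An iteration makes at most four cuts per tab, so it multiplies the number of strips by at most 9. Each resulting strip consists of at most two substrips, since only selected ends are glued. In the end, every strip consists of at most $\lambda$ substrips of strips from Step 1. The total number of rows is at most
$$18\rho^2(s+1)\cdot9^{4t}\cdot\lambda\rho=C(s+1).$$

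If a tab joins the two ends of one strip, make it the seam of that strip. Every new arc is now held, except those in open tabs. These form exception 2.

**Step 3: restore tameness.** A piece from Step 2 has a word $w_1\,j\,w_2\,j\cdots j\,w_p$ with $p\le\lambda$. Each $w_i$ satisfies (T1) and has only letters smaller than $j$. Thus (T1) and (T3) hold.

If the piece violates (T2), delete all its links of generation $j$, including its seam. It falls apart into substrips of strips from Step 1, which are tame.

A violation has two possible causes. The first is that generation $j$ is blocked, which is exception 3. The second is that the piece contains at least $R$ generations smaller than $j$. These are all unblocked, since they come from $\Pi$.

In the second case, let $e$ be a new arc held by the piece. Take the $r-1$ links of the strip at the coordinate of one endpoint of $e$. Together with $e$ they form a path or cycle of alive links containing all those generations. At least $R/2$ of the generations appear on it in one direction from $e$. Hence $e$ is crowded, which is exception 4.

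Finally, choose marks for the surviving new seams by Lemma 7. ∎

### 3.3 Obtaining the Decomposition

**Theorem 12.** For every $\varepsilon\in(0,1)$ there is a $k=2^{O(\varepsilon^{-3}\log(2/\varepsilon))}$ such that every two-page system has an $\varepsilon$-cheap $k$-decomposition.

*Proof.* Let $t=\lceil7/\varepsilon\rceil$. Start with the single row $(\delta,N+1-\delta)$, which is a tame piece at level 0. For $j=1,2,\dots$ up to the last generation, perform round $j$:

1. Apply Lemma 10 to every piece, with $X$ the corners of generation $j$ in its rows.
2. Apply Lemma 11 to every resulting piece.

After the last round, apply Lemma 10 once more, with $X$ the integer points.

Record all subdivisions in a tree, representing a piece by the integers in its rows. Every node is a union of at most $\rho$ intervals and has at most $C(3M+1)$ children. Every leaf has at most $3M$ points. So the tree is a $k$-decomposition with $k=C(3M+1)$. Since $\rho$ and $\Gamma$ are $2^{O(t^2\log t)}$, we have $k=2^{O(t^3\log t)}$.

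An arc held by a final piece lies within one leaf. We bound the weight of all other arcs.

*Arcs separated before their generation is added.* An arc of generation $j$ is new for some piece unless it covers a cut point made before the second part of round $j$. Marginal arcs weigh at most $W/t$, so consider only the others. Let $m_j$ be the number of bundles of generation $j$. Then $\sum_jm_j\theta_j\le W$.

The first part of round $j$ makes at most $48\rho^2m_j/M$ cut points. By Lemma 5, the arcs of generation at least $j$ covering any one of them weigh at most $2\theta_{j-1}=2\Gamma^t\theta_j$. Over all rounds, the loss is at most
$$96\rho^2W/\Gamma\le W/t.$$

Let $N_j$ be the number of rows after round $j$, with $N_0=1$. The first part of round $j$ leaves at most $N_{j-1}+m_j$ pieces, containing at most $4m_j$ corners of generation $j$. Lemma 11 gives
$$N_j\le C(N_{j-1}+5m_j).$$
Put $S=\sum_{j\ge1}N_j\theta_j$. Using $\theta_0\le W\Gamma^{t-1}$, we obtain
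$$S\le C\Gamma^{-t}(S+\theta_0)+5CW\le S/2+W/2+5CW,$$
and hence $S\le11CW$.

The second part of round $j$ makes at most $N_j$ cut points. Non-marginal bundles of later generations weigh at most $\theta_j/\Gamma$ each. By Lemma 5, the total loss from these cut points is at most
$$2S/\Gamma\le W/t.$$

*Arcs lost when their generation is added.* Every arc is new for at most one piece. Exception 2 of Lemma 11 therefore costs at most $W/t$ in total. Exception 3 costs at most $W/t$ in expectation. By (1), so does exception 4.

*Arcs lost afterwards.* An arc held at the end of its own round is lost later only if it straddles a mark of its seam. A newly created seam contains only new arcs, so each arc belongs to at most one seam at the time of its creation. By Lemma 7(a), these losses total at most $W/t$.

The expected loss is at most $7W/t\le\varW$, where the factor in front of $W$ is $7/t\le\varepsilon$. Some choice of blocked generations therefore yields an $\varepsilon$-cheap decomposition. ∎

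Apply Theorem 12 with $\varepsilon/2$, and combine it with Lemmas 3 and 4 and Proposition 1. The algorithm needs only the value of $k$, and never constructs the decomposition. This proves our main result.

**Theorem 13.** For every $\varepsilon\in(0,1)$ there is a deterministic algorithm that, on inputs of size $n$, runs in time
$$n^{2^{O(\varepsilon^{-3}\log(2/\varepsilon))}}$$
and computes a solution of value at least $(1-\varepsilon)\,\mathrm{OPT}$ for each of the following problems:

1. Contact Map Overlap when one contact map is planar, and in particular for self-avoiding walks in $\mathbb Z^2$;
2. Longest Arc-Preserving Common Subsequence with two nested arc sets.

## A Proof of Lemma 4 for LAPCS

Let $D$ be the alignment grid of $S_1$ and $S_2$. It has skip edges as in Section 3.1, and a *match edge* from $(i-1,j-1)$ to $(i,j)$ whenever $S_1[i]=S_2[j]$. A skip edge *consumes* one position of one string, and a match edge consumes one position of each. A source-to-sink path consumes every position exactly once.

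The *partner* of a position is the position paired with it in $A_1$ or $A_2$, if there is one. We create all bonds of the following two types.

- A *single bond* has profit 1. It consists of a match edge $(i,j)$, a skip edge consuming the partner of $i$ if it exists, and a skip edge consuming the partner of $j$ if it exists.
- A *double bond* has profit 2. It consists of match edges $(i,j)$ and $(i',j')$ with $ii'\in A_1$ and $jj'\in A_2$.

There are polynomially many bonds.

Given a solution of Bonded Path, take the match edges in its bonds. Their number equals the profit. Suppose two of them, $(i,j)$ and $(i',j')$, satisfy $ii'\in A_1$. The bond containing $(i,j)$ cannot be single, because the path would then consume $i'$ twice. It is therefore double, and its other edge consumes $i'$, so that edge is $(i',j')$. Hence $jj'\in A_2$. The converse implication is symmetric, so the matching is arc-preserving.

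Conversely, take an arc-preserving matching and extend it to a path by skip edges. If the partner of either position in a match is matched, the two matches form a double bond. Otherwise the match forms a single bond with the skip edges consuming its partners. These bonds are disjoint, because a skip edge is needed only by the match containing the partner of the position it consumes. Their profit equals the size of the matching.

Finally, consider any solution. Whenever two edges of one of its bonds consume the positions of a pair in $A_h$, join them by an arc on page $h$. Each bond receives at most two arcs, and they connect its edges. The path consumes each string in order, and each $A_h$ is nested. Hence arcs on the same page neither share an endpoint nor interleave, and the solution is two-page. ∎
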